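# A short proof that the logarithmic thresholds for weighted ergodic averages are sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brokering Pinilla and Krause constructed a bounded weight whose Fourier coefficients and Gowers norms decay almost at the critical logarithmic rates, but whose ergodic averages oscillate between $-1$ and $1$ almost everywhere in some system. We give a short elementary proof of their theorem at full strength. It uses neither Weil's bound nor a nested construction of the system. It also shows that a single weight works for a generic symmetric stationary $\pm1$ process.

## 1. Introduction

Write $e(t)=e^{2\pi it}$ and $[N]=\{1,\dots,N\}$. Intervals are intervals of integers. Constants implied by $\lesssim$ are absolute, and those implied by $\lesssim_s$ depend only on $s$. For a real sequence $w$ and $s\ge2$, the Gowers norm is normalized as in [1]:
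$$
\|w\|_{U^s[N]}^{2^s}=\frac1{N^{s+1}}\sum_{n\in\mathbb Z,\ h\in\mathbb Z^s}\ \prod_{\omega\in\{0,1\}^s}(w1_{[N]})(n+\omega\cdot h).
$$

### Known results

Let $w$ be a bounded weight. The averages $\frac1N\sum_{n=1}^N w(n)f(T^nx)$ converge almost everywhere, for every measure preserving system and every integrable $f$, under either of the following conditions:

- $\sup_\beta\big|\frac1N\sum_{n=1}^Nw(n)e(n\beta)\big|=O((\log N)^{-\eta})$ for some $\eta>1/2$. This is due to Fan [3], refining [2].
- $\|w\|_{U^s[N]}=O((\log N)^{-\eta})$ for some $s\ge2$ and $\eta>2^{-s}$. This is [1, Proposition 1.3].

Gowers uniform weights for which convergence fails arise from examples of Thouvenot and Weiss (reported in [7]) and of Hochman (in the appendix of [10]); see the discussion in [1]. The main theorem of Brokering Pinilla and Krause [1, Theorem 1.4] shows that the exponents above are all sharp, simultaneously. To my knowledge, theirs is the only previous proof.

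### The theorem

Let $X=\{-1,1\}^{\mathbb Z}$, let $(Tx)(n)=x(n+1)$, and let $f(x)=x(0)$. Let $\mathcal M$ be the set of Borel probability measures on $X$ that are invariant under both $T$ and $x\mapsto-x$. It is compact and metrizable in the weak* topology. It is nonempty, since it contains the fair coin-tossing measure.

**Theorem.** *Let $\psi\colon\mathbb R_+\to\mathbb R_+$ be non-decreasing, with $\psi(u)\to\infty$ as $u\to\infty$. There is a weight $w\colon\mathbb Z\to\{-1,0,1\}$ with the following properties.*

*(a) For every $N\ge2$ and every $s\ge2$,*
$$
\sup_{\beta}\Big|\frac1N\sum_{n=1}^Nw(n)e(n\beta)\Big|\lesssim\Big(\frac{\psi(\log N)}{\log N}\Big)^{1/2},
\qquad
\|w\|_{U^s[N]}\lesssim_s\Big(\frac{\psi(\log N)}{\log N}\Big)^{1/2^s}.
$$

*(b) For every $\mu$ in a dense $G_\delta$ subset of $\mathcal M$, and for $\mu$-almost every $x$,*
$$
\liminf_{N\to\infty}\frac1N\sum_{n=1}^Nw(n)f(T^nx)=-1,
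\qquad
\limsup_{N\to\infty}\frac1N\sum_{n=1}^Nw(n)f(T^nx)=1.
$$

This contains [1, Theorem 1.4], which asserts (a) together with the existence of one system and one $\pm1$-valued function satisfying the conclusion of (b).

### What is new

The genericity in (b) is new, but the main contribution is the proof.

The argument in [1, §§3–4] builds a nested sequence of words from quadratic characters. It estimates them on cyclic groups, using Gauss sums and Weil's bound, and transfers the estimates to intervals. It then uses the nesting to construct and analyse a limiting system.

We keep two ideas from [1]. One is to multiply successive copies of a word by pseudorandom signs, which is Keane's block product [6]. The other is to let the weight run through a list of patterns on geometrically growing intervals. The rest is replaced as follows.

1. **The signs come from a shift-register sequence.** Its nontrivial multiplicative derivatives are translates of itself. This one-line identity gives the Fourier bound and all the Gowers bounds directly on intervals.
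2. **Block products are estimated by the triangle inequality.** For words of length $d$ this loses a factor $d$. The period of the signs is chosen after $d$, so $\psi$ absorbs any loss that depends only on $d$.
3. **The weight uses all $2^d$ words of length $d$.** This is another loss depending only on $d$. In return, the patterns approximate every measure in $\mathcal M$, so Baire's theorem supplies the system and no nesting is needed.

Hochman's example also uses category, but gives no rates. Here the weight is explicit, and category is used only to choose the measure afterwards. The approximation step is a signed version of the classical approximation by periodic measures; see Parthasarathy [9].

Beyond basic measure theory, we use three standard facts: the multiplicative group of a finite field is cyclic, Gowers norms satisfy the triangle inequality [5, §3], and a countable intersection of dense open sets in a compact metric space is dense.

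## 2. The cancellation estimate

The following notation lets us treat both bounds in (a) together. Put $\Delta_hg(n)=g(n)g(n+h)$. For finitely supported $g\colon\mathbb Z\to\mathbb R$, define
$$
\|g\|_{(1)}=\sup_\beta\Big|\sum_ng(n)e(n\beta)\Big|,
\qquad
\|g\|_{(s)}^{2^s}=\sum_{h_1,\dots,h_{s-1}\in\mathbb Z}\Big(\sum_n\Delta_{h_1}\cdots\Delta_{h_{s-1}}g(n)\Big)^2\quad(s\ge2).
$$
Expanding the square shows that $\|\cdot\|_{(s)}$ is the unnormalized Gowers norm when $s\ge2$. Thus every $\|\cdot\|_{(s)}$ is a norm, and (a) says exactly that
$$
\|w1_{[N]}\|_{(s)}^{2^s}\lesssim_s N^{s+1}\,\frac{\psi(\log N)}{\log N}
\qquad(s\ge1,\ N\ge2). \tag{1}
$$

Let $p=2^m-1$ with $m\ge2$. This number need not be prime. Choose a generator $\gamma$ of $\mathbb F_{2^m}^\times$ and a nonzero $\mathbb F_2$-linear map $\lambda\colon\mathbb F_{2^m}\to\mathbb F_2$, and put
$$
a(t)=a_p(t)=(-1)^{\lambda(\gamma^t)}\qquad(t\in\mathbb Z).
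$$
This $p$-periodic sequence is a maximal-length shift-register sequence. It has two classical properties [4].

- **(P1)** *The sum of $a$ over a period is $-1$.* Indeed, $(-1)^{\lambda(z)}$ sums to zero over the field, and $\gamma^t$ omits only $z=0$.
- **(P2)** *If $p\nmid h$, then $\Delta_ha$ is a translate of $a$.* Indeed, $1+\gamma^h\ne0$, so $1+\gamma^h=\gamma^c$ for some $c$, and then $a(t)a(t+h)=a(t+c)$.

The following lemma is a routine consequence. For earlier work on Gowers norms of periodic binary sequences, see [8].

**Lemma.** *If $L\ge p^2$ and $I$ is an interval with $|I|\le L$, then*
$$
\|a1_I\|_{(s)}^{2^s}\lesssim_s L^{s+1}/p\qquad\text{for every }s\ge1.
$$

*Proof.* First let $s\ge2$. The function $\Delta_{h_1}\cdots\Delta_{h_{s-1}}(a1_I)$ is the restriction of $\Delta_{h_1}\cdots\Delta_{h_{s-1}}a$ to a subinterval of $I$. It vanishes unless every $|h_i|<L$, which leaves $O_s(L^{s-1})$ tuples $(h_1,\dots,h_{s-1})$.

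Of these tuples, $O_s(L^{s-1}/p)$ have some $h_i$ divisible by $p$, and each contributes at most $L^2$. For any other tuple, repeated use of (P2) shows that $\Delta_{h_1}\cdots\Delta_{h_{s-1}}a$ is a translate of $a$. By (P1), such a tuple contributes at most $(L/p+p)^2\le4L^2/p^2$. The total is $O_s(L^{s+1}/p)$.

For $s=1$ we use van der Corput's averaging. Fix $\beta$ and put
$$
S=\sum_{n\in I}a(n)e(n\beta),\qquad B(n)=\sum_{h=0}^{p-1}a(n+h)e(h\beta).
$$
By (P1) and (P2), distinct translates of $a$ have inner product $-1$ over a period. Hence
$$
\sum_{n\bmod p}|B(n)|^2\le p^2+p(p-1)\le2p^2.
$$
Since $I$ is covered by at most $2L/p$ periods, $\sum_{n\in I}|B(n)|^2\le4Lp$. Translating $I$ by $h\ge 0$ changes $S$ by at most $2h$. Summing over $0\le h<p$ and applying Cauchy–Schwarz gives
$$
p|S|\le\Big|\sum_{n\in I}e(n\beta)B(n)\Big|+p^2\le2L\sqrt p+p^2\le3L\sqrt p .
$$
Thus $|S|^2\le9L^2/p$. $\square$

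## 3. The weight

We define $w$ in stages $d=2,3,\dots$, each of which fills finitely many intervals, called *blocks*.

At stage $d$, choose $p=p_d\ge3$ of the form $2^m-1$, so large that $p^2$ lies to the right of all earlier blocks and
$$
\psi(\log p)\ge4^d. \tag{2}
$$
Define $\Phi_d\colon X\to X$ by
$$
(\Phi_dx)(dt+r)=a_p(t)\,x(r)\qquad(t\in\mathbb Z,\ 0\le r<d),
$$
and let
$$
F_d=\{T^i\Phi_dx:\ x\in X,\ i\in\mathbb Z\}.
$$
The sequence $\Phi_dx$ is $dp$-periodic and depends only on $d$ coordinates of $x$, so $|F_d|\le d2^dp$. List the elements of $F_d$ as $y_1,\dots,y_{|F_d|}$, and set
$$
w(n)=y_j(n)\quad\text{on the block}\quad p^2d^{\,j-1}<n\le p^2d^{\,j}
\qquad(1\le j\le|F_d|).
$$

Set $w=0$ outside the blocks of all stages. Note that the right endpoint of each block is at least twice that of the preceding block.

## 4. Proof of (a)

Fix $s\ge1$ and $N\ge2$. Consider a block $I=(R/d,R]$ of stage $d$ that meets $[N]$. Put $p=p_d$ and $L=L_I=\min(R,N)$. Then $9\le p^2\le L\le N$ and $|I\cap[N]|\le L$.

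If $g$ is supported on $d\mathbb Z+r$, then $g$ and $t\mapsto g(dt+r)$ have the same norm $\|\cdot\|_{(s)}$. For $s=1$ this is the substitution $\beta\mapsto d\beta$. For $s\ge2$ it holds because only tuples with every $h_i\in d\mathbb Z$ contribute.

For $y\in F_d$, each sequence $t\mapsto y(dt+r)$ is a translate of $a_p$ or of $-a_p$. So we may split $I\cap[N]$ into its $d$ residue classes and apply the Lemma to each. The triangle inequality gives
$$
\|w1_{I\cap[N]}\|_{(s)}^{2^s}\lesssim_s d^{2^s}\,\frac{L^{s+1}}p. \tag{3}
$$

The bound on $|F_d|$ gives
$$
\log L\le\log R\le2\log p+d2^dp\log d\lesssim3^dp.
$$
Combining this with (2) and $p\le N$, we obtain
$$
\frac{d^{2^s}}p\lesssim\frac{d^{2^s}3^d}{\log L}\lesssim_s\frac{4^d}{\log L}\le\frac{\psi(\log N)}{\log L}.
$$
Since $u^s/\log u$ increases for $u\ge3$, (3) now yields
$$
\|w1_{I\cap[N]}\|_{(s)}\lesssim_s\Big(N^s\,\frac{\psi(\log N)}{\log N}\Big)^{1/2^s}L_I^{1/2^s}. \tag{4}
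$$

Among the blocks that meet $[N]$, at most one has $R>N$. For the others, the numbers $L_I=R\le N$ at least double from one block to the next. Therefore $\sum_IL_I^{1/2^s}\lesssim_sN^{1/2^s}$. Summing (4) over these blocks and using the triangle inequality proves (1). $\square$

## 5. Proof of (b)

Write
$$
A_N(x)=\frac1N\sum_{n=1}^Nw(n)f(T^nx)=\frac1N\sum_{n=1}^Nw(n)x(n).
$$
For $k\ge2$, let
$$
E_k=\{x\in X:\ A_N(x)\ge1-2/k\text{ for some }N\ge k\},
$$
$$
\mathcal G_k=\{\mu\in\mathcal M:\ \mu(E_k)>1-1/k\}.
$$
The sets $E_k$ decrease with $k$. Each is a union of cylinder sets and hence is open. So $\mu\mapsto\mu(E_k)$ is lower semicontinuous, and $\mathcal G_k$ is open in $\mathcal M$.

Every $y\in F_d$ agrees with $w$ on a block $(R/d,R]$ with $R\ge d$, so $A_R(y)\ge1-2/d$. Thus
$$
F_d\subseteq E_k\qquad\text{whenever }d\ge k. \tag{5}
$$

We claim that $\mathcal G_k$ is dense. Given $\mu\in\mathcal M$, let $\mu_d$ be the law of $T^i\Phi_dx$, where $x$ has law $\mu$ and $i$ is independent of $x$ and uniform on $\{0,\dots,dp_d-1\}$. Since $\Phi_dx$ is $dp_d$-periodic and $\Phi_d(-x)=-\Phi_dx$, we have $\mu_d\in\mathcal M$. Also $\mu_d(F_d)=1$, so (5) gives $\mu_d\in\mathcal G_k$ for all $d\ge k$.

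It remains to check that $\mu_d\to\mu$. Let $C$ be a cylinder set depending on the coordinates in $[-K,K]$. Condition on $i=dt+r$, where $0\le r<d$. If $K\le r<d-K$, then $T^i\Phi_dx$ agrees on $[-K,K]$ with $a_{p_d}(t)\,T^rx$. The latter has law $\mu$, by the two invariances of $\mu$. The remaining values of $r$ have probability at most $2K/d$. Hence
$$
|\mu_d(C)-\mu(C)|\le2K/d\longrightarrow0,
$$
which proves the claim.

By Baire's theorem, $\bigcap_k\mathcal G_k$ is a dense $G_\delta$ subset of $\mathcal M$, and in particular is nonempty. For $\mu$ in this set,
$$
\mu\Big(\bigcap_kE_k\Big)=\lim_{k\to\infty}\mu(E_k)=1.
$$
Since $|A_N|\le1$, it follows that $\limsup_NA_N(x)=1$ for $\mu$-almost every $x$. Finally, $A_N(-x)=-A_N(x)$ and $\mu$ is invariant under $x\mapsto-x$, so $\liminf_NA_N(x)=-1$ for $\mu$-almost every $x$ as well. $\square$

**Remark.** As in [1], the argument needs $\psi$ to be unbounded. It does not address the endpoint case of constant $\psi$, which is left open there.
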